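\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\def\Prob{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Event{{\mathcal E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\title{The smallest singular value of powers of i.i.d.\ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ matrix with i.i.d.\ real entries of mean zero and variance one.
We prove that for some $c,C>0$, which depend on the entry distribution but neither on $n$ nor on $k\geq 1$,
$$
c\,t\leq \Prob\big\{s_{\min}(A^k)\leq t^k n^{-1/2}\big\}\leq C\,t,\qquad 2e^{-cn}\leq t\leq 1.
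$$
This confirms a conjecture of Huang and Tikhomirov; the uniformity in $k$ is new for Gaussian matrices as well.
As $t\to0$ within this range, the probability equals $(\E|g|^{1-1/k}+o(1))\,t$, where $g$ is standard normal.
For fixed $k$ it is asymptotic to its Gaussian counterpart on the whole range.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\xi$ is a real random variable with $\E\xi=0$ and $\E\xi^2=1$, and $A$ is an $n\times n$ matrix
whose entries are independent copies of $\xi$. When $\xi$ is a standard normal variable $g$, the matrix is called $G$.
We study the smallest singular value $s_{\min}(A^k)$, which governs how the solution of $A^kx=b$ responds to an error in $b$.

The case $k=1$ has a long history. Edelman \cite{Edelman} and Szarek \cite{Szarek} showed that
$\Prob\{s_{\min}(G)\leq tn^{-1/2}\}$ has order $t$ on $(0,1]$. The upper bound $Ct+Ce^{-cn}$ was obtained
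for subgaussian $\xi$ by Rudelson and Vershynin \cite{RV}, and for every $\xi$ by Rebrova and Tikhomirov \cite{RT}.
Tao and Vu \cite{TV} proved that the limit law of $\sqrt n\,s_{\min}(A)$ is universal when $\xi$ has enough moments.
For subgaussian $\xi$, Sah, Sahasrabudhe and Sawhney \cite{SSS} matched the Gaussian probability up to a factor $1+o(1)$
and an exponentially small additive error. See \cite{HC,Gong} for sharper bounds for sign matrices,
and \cite{LP,Haggblom} for products of a random matrix with a deterministic one.

For powers, Huang and Tikhomirov \cite{HT} proved that
\begin{equation}\label{eq:HT}
c_k\,t\leq \Prob\big\{s_{\min}(G^k)\leq t^kn^{-1/2}\big\}
\leq \Prob\big\{\|G^{-k}\|_{HS}\geq t^{-k}\sqrt n\big\}\leq C_k\,t,\quad t\in(0,1],
\end{equation}
with constants depending on $k$. Here $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.
Their proof uses rotational invariance and the joint density of the singular values.
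They conjectured \cite[Section~2.3]{HT} that the two-sided estimate for $s_{\min}$ holds for every $\xi$ when $2e^{-c_kn}\leq t\leq1$.
We know of no later progress for $k\geq2$. Our main result proves the conjecture, removes the dependence on $k$,
and identifies the sharp constant. Negative powers of a singular matrix are assigned infinite norm.

\begin{theor}\label{thm:main}
There are $c,C>0$, depending only on the law of $\xi$, such that for all $n,k\geq1$ and $t\in[2e^{-cn},1]$,
\begin{equation}\label{eq:main}
\begin{split}
c\,t&\leq \Prob\big\{s_{\min}(A^k)\leq t^kn^{-1/2}\big\}\\
&\leq \Prob\big\{\|A^{-j}\|_{HS}\geq t^{-j}\sqrt n\mbox{ for some }j\geq1\big\}\leq C\,t.
\end{split}
\end{equation}
Moreover, for every $\eps>0$ there is $t_0>0$, depending only on $\eps$ and the law of $\xi$, such that for all $n,k\geq1$ and $t\in[2e^{-cn},t_0]$,
\begin{equation}\label{eq:sharp}
\Big|\frac1t\,\Prob\big\{s_{\min}(A^k)\leq t^kn^{-1/2}\big\}-\E|g|^{1-1/k}\Big|\leq\eps,
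\end{equation}
and the same holds for the event $\{\|A^{-k}\|_{HS}\geq t^{-k}\sqrt n\}$.
\end{theor}

For Gaussian matrices the cutoff is not needed, so the constants in \eqref{eq:HT} can be taken universal.

\begin{theor}\label{thm:gauss}
For $A=G$, the inequalities \eqref{eq:main} hold with universal constants for all $n,k\geq1$ and all $t\in(0,1]$.
\end{theor}

The last theorem also covers values of $t$ which do not tend to zero. For $k=1$ it extends the comparison of \cite{SSS},
in the stated range, from subgaussian entries to entries with finite variance.

\begin{theor}\label{thm:univ}
There is $c>0$, depending only on the law of $\xi$, such that for every fixed $k\geq1$,
$$
\lim_{n\to\infty}\ \sup_{2e^{-cn}\leq t\leq 1}\
\bigg|\frac{\Prob\{s_{\min}(A^k)\leq t^kn^{-1/2}\}}{\Prob\{s_{\min}(G^k)\leq t^kn^{-1/2}\}}-1\bigg|=0.
$$
\end{theor}

\section{Proof}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, and $\|\cdot\|_*$ for either one of
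$\|\cdot\|$ and $\|\cdot\|_{HS}$. Singular values $s_1\geq s_2\geq\dots$ are listed in decreasing order.
The constants $c,C>0$ may change from line to line and depend only on the law of $\xi$. We assume $n\geq2$ and put
$$
u:=n^{-1/2}(1,\dots,1)^\top .
$$

In \cite{HT} the matrix $G$ is multiplied by an independent Haar orthogonal matrix. We use instead a uniform
random permutation matrix $\Pi$, independent of $A$. Since $\Pi^\top A$ has the same law as $A$,
$$
(A^{-k})_{k\geq1}\stackrel{d}{=}\big((B\Pi)^k\big)_{k\geq1},\qquad B:=A^{-1}.
$$
We control all these powers at once through the determinant and the adjugate of $I-zB\Pi$.
Their coefficients involve $\Pi$ only through its exterior powers, which are irreducible on $u^\perp$.
This likeness between permutations and rotations underlies the work of Marcus, Spielman and Srivastava \cite{MSS}
and of Hall, Puder and Sawin \cite{HPS} on expected characteristic polynomials.
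Avoiding high moments by means of the characteristic polynomial is an idea of
Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}; see also \cite{Vianna} for determinants at the hard edge.

\begin{prop}\label{prop:perm}
There is a universal constant $C_0$ with the following property. Let $L>0$, $\eps\in(0,1]$, and let $B$ be a fixed real $n\times n$ matrix with
\begin{align}
&\|B\|_{HS}\leq L\sqrt n, && \sum\nolimits_{i\geq2}s_i(B)^2\leq\eps^2L^2n,\label{eq:hyp1}\\
&|\langle Bu,u\rangle|\leq\eps L, && |Bu|\,|B^\top u|\leq\eps^2L^2\sqrt n.\label{eq:hyp2}
\end{align}
Put $T:=B\Pi$. Then there is a random variable $\Theta\geq0$ with $\E\Theta^2\leq C_0$ such that:
\begin{itemize}
\item[(a)] $\|T^k\|_{HS}\leq(\Theta L)^k\sqrt n$ for all $k\geq1$.
\item[(b)] If $\delta\in(0,1/2]$, $\eps\leq\delta^4/C_0$ and $\|B\|\geq L\sqrt n/2$, then on the event
$\{\Theta\leq1/\delta,\ |\tr T|\geq\delta L\}$,
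$$
(1-\delta)\,|\tr T|\leq\frac{\|T^k\|_*}{\|T^{k-1}\|_*}\leq(1+\delta)\,|\tr T|\qquad\mbox{for all }k\geq2.
$$
\end{itemize}
If $\Pi$ is replaced by a Haar orthogonal matrix, the same holds without assuming \eqref{eq:hyp2}.
\end{prop}

To apply this to $A^{-1}$ we need three functionals of an $n\times m$ matrix $M$, $m\leq n$:
\begin{gather*}
\lambda(M):=n^{-1/2}\|M^+\|_{HS},\qquad \psi(M):=n\sum_{i=1}^np_i^2,\\
\phi(M):=\min_{y\in\R^m}\big(\sqrt n\,|u-My|^2+|y|^2\big).
\end{gather*}
Here $M^+=(M^\top M)^{-1}M^\top$, with $\lambda(M)=\infty$ if the columns are dependent, and $p_1,\dots,p_n$ are
the diagonal entries of the orthogonal projection onto $\ker M^\top$. Every unit vector $x\in\ker M^\top$ satisfies
\begin{equation}\label{eq:kernel}
\langle x,u\rangle^2\leq\phi(M)/\sqrt n,\qquad \sum\nolimits_ix_i^4\leq\psi(M)/n.
\end{equation}
Suppose that $A$ is invertible, $M$ consists of some of its columns, and the columns of $Q$ form an orthonormal basis of $\ker M^\top$.
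Then $A^{-1}(I-QQ^\top)=A^{-1}MM^+$ is $M^+$ with zero rows inserted, so
\begin{equation}\label{eq:lowrank}
\|A^{-1}(I-QQ^\top)\|_{HS}=\lambda(M)\sqrt n.
\end{equation}

Let $X_1,\dots,X_n$ be the columns of $A$. Let $A_{-i}$ be $A$ without $X_i$, and let $M_s$ be $A$ without $X_1,\dots,X_s$.
Let $\nu$ be a unit vector in $\ker M_1^\top$, chosen as a function of $M_1$. Finally, put $\Lambda:=\max(1,\lambda(A))$.

\begin{prop}\label{prop:iid}
There is $c_0>0$, depending only on the law of $\xi$, for which the following holds with $\omega:=e^{-c_0n}$.
\begin{itemize}
\item[(a)] $\Prob\{\Lambda=\infty\}\leq C\omega$, and for every Borel function $h\geq0$ and every $x>0$,
$$
\Prob\big\{\Lambda<\infty,\ \Lambda\min_ih(A_{-i})\geq x\big\}\leq C\,\E h(M_1)/x+C\omega.
$$
\item[(b)] For fixed $s\geq1$ and $n\to\infty$, $\E\phi(M_s)\to0$ and $\psi(M_s)$ is bounded in probability.
Also, $\lim_{s\to\infty}\limsup_{n\to\infty}\Prob\{\lambda(M_s)>\eps\}=0$ for every $\eps>0$.
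\item[(c)] Fix $s\geq1$, and let $Q=Q(M_s)$ have $s$ orthonormal columns in $\ker M_s^\top$. The conditional law of $Q^\top X_1$
given $M_s$ converges in probability to the standard Gaussian law on $\R^s$.
The empirical law of the numbers $\sqrt n|\nu_i|$, $i\leq n$, converges in probability to the law of $|g|$.
\item[(d)] If $t\to0$ and $\omega/t\to0$, then $\Prob\{|\langle\nu,X_1\rangle|\leq t\}=(\sqrt{2/\pi}+o(1))\,t$.
\end{itemize}
\end{prop}

We also use Bolthausen's theorem \cite{Bolthausen}: if $H$ has zero row and column sums and $\|H\|_{HS}^2=n-1$, then $\tr(H\Pi)$ has mean zero and
variance one, and its Kolmogorov distance to $g$ is at most a universal multiple of $n^{-1}\sum_{i,j}|H_{ij}|^3$.

\begin{lemma}\label{lem:clt}
Fix $s$. Let $Q,R$ be non-random $n\times s$ matrices with orthonormal columns, and suppose that every column $x$ of either matrix satisfies
$\langle x,u\rangle^2+\sum_ix_i^4=o(n^{-1/2})$. Then $\sqrt n\,Q^\top\Pi R$ converges in law to an $s\times s$ standard Gaussian matrix.
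\end{lemma}
\begin{proof}
Fix $F$ with $\|F\|_{HS}=1$, and put $P=I-uu^\top$ and $H=\sqrt n\,PRFQ^\top P$. As $\Pi=uu^\top+P\Pi P$, we have
$\sqrt n\tr(FQ^\top\Pi R)=\tr(H\Pi)+o(1)$. The matrix $H$ has zero row and column sums, and $\|H\|_{HS}^2=(1+o(1))n$.
The inequalities $\|Px\|_3\leq2\|x\|_3$ and $\|x\|_3^6\leq\|x\|_4^4$ give $\sum|H_{ij}|^3=o(n)$.
Now apply Bolthausen's theorem and the Cram\'er--Wold device.
\end{proof}

We first derive the theorems and then prove the two propositions. The event that $A$ is singular, of probability at most $C\omega$,
is discarded without further comment.

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: the upper bound.} Put
$$
\Gamma:=\min_i\phi(A_{-i})+\min_i\phi\big((A^\top)_{-i}\big).
$$
We can write $u=Ay+r$ with $|y|^2\leq\Gamma$ and $|r|^2\leq\Gamma/\sqrt n$, and likewise with $A^\top$ in place of $A$.
Since $Bu=y+Br$, $\|B\|\leq\Lambda\sqrt n$ and $\langle Bu,u\rangle=\langle y,u\rangle+\langle r,B^\top u\rangle$,
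\begin{equation}\label{eq:Bu}
|Bu|,\ |B^\top u|\leq2\sqrt\Gamma\,\Lambda\,n^{1/4},\qquad|\langle Bu,u\rangle|\leq\sqrt\Gamma+2\Gamma\Lambda.
\end{equation}
Thus \eqref{eq:hyp1} and \eqref{eq:hyp2} hold with $\eps=1$ and $L=L_0:=(1+3\Gamma)\Lambda$.
Proposition~\ref{prop:iid}(a), applied to $A$ and $A^\top$ with $h=1$ and $h=\phi$, gives
\begin{equation}\label{eq:tails}
\Prob\{\Lambda\geq x\}\leq C/x+C\omega,\qquad\Prob\{\Gamma\Lambda\geq x\}\leq C\,\E\phi(M_1)/x+C\omega.
\end{equation}
As $\E\phi(M_1)$ is bounded, $\Prob\{L_0\geq x\}\leq C/x+C\omega$. Hence every $Z\geq0$ with $\E(Z^2\,|\,A)\leq CL_0^2$ satisfies, for all $a,b>0$,
\begin{equation}\label{eq:markov}
\Prob\{Z\geq a,\ L_0\leq b\}\leq\frac C{a^2}\int_0^b2x\,\Prob\{L_0\geq x\}\,dx\leq\frac{C(b+\omega b^2)}{a^2}.
\end{equation}
By Proposition~\ref{prop:perm}(a), this applies to $Z=\sup_j(\|(B\Pi)^j\|_{HS}/\sqrt n)^{1/j}$.
Taking $a=b=1/t$, we get $\Prob\{Z\geq1/t\}\leq C(t+\omega)$. This is the last inequality in \eqref{eq:main}, provided $c\leq c_0$.
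The middle inequality is trivial.

\smallskip
\emph{Step 2: the structure of $B$ when $\Lambda$ is large.}
Consider any sequence of triples $(n,k,t)$ with $t\to0$ and $t\geq\sqrt\omega$. Then $n\to\infty$ and $\omega=o(t)$.
We prove \eqref{eq:sharp} by showing that its left side tends to zero along a subsequence. We may assume that $1-1/k\to\alpha\in[0,1]$. Put
$$
Y:=\big(\|(B\Pi)^k\|_*/\sqrt n\big)^{1/k},\qquad Y':=|B^\top e_J|,
$$
where $J$ is an independent uniform index in $\{1,\dots,n\}$. Both variables satisfy \eqref{eq:markov}.
Our goal is $\Prob\{Y\geq1/t\}/t\to\E|g|^\alpha$; the variable $Y'$ will serve to find the tail of $\Lambda$.

Call an $n\times(n-1)$ matrix $M$ \emph{good} if $\lambda(M)\leq t^{-1/2}$, $\phi(M)\leq\eta$, $\psi(M)\leq n^{1/4}$, and,
for the unit normal $v$ to its columns, the empirical law of $\sqrt n|v_i|$ is within L\'evy distance $\eta$ of the law of $|g|$.
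By \eqref{eq:lowrank}, $\lambda(M_1)\leq\Lambda$. So by \eqref{eq:tails} and Proposition~\ref{prop:iid}(b,c),
we can let $\eta\to0$ so slowly that $M_1$ is good with probability $1-o(1)$.
Let $\Event$ be the event that some $A_{-i}$ and some $(A^\top)_{-j}$ are good. Fix $\kappa\in(0,1)$.
Proposition~\ref{prop:iid}(a), with $h$ the indicator of not being good, yields
\begin{equation}\label{eq:good}
\Prob\big(\{\Lambda\geq\kappa/t\}\setminus\Event\big)=o(t).
\end{equation}

Condition on a realization of $A$ in $\Event\cap\{\Lambda\geq\kappa/t\}$; all estimates in the rest of this step are uniform over such realizations.
Let $v,w$ be the unit normals of the two good matrices. By \eqref{eq:lowrank} for $A$ and $A^\top$,
$$
B=\sigma\,wv^\top+B',\qquad\sigma:=\langle Bv,w\rangle,\qquad\|B'\|_{HS}\leq2\sqrt{n/t}=o(\Lambda\sqrt n).
$$
Hence both $|\sigma|$ and $\|B\|_*$ equal $(1+o(1))\Lambda\sqrt n$. Since $\Gamma\leq2\eta$, relation \eqref{eq:Bu} shows that
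\eqref{eq:hyp1} and \eqref{eq:hyp2} hold with $L=\Lambda$ and some $\eps=o(1)$.

By \eqref{eq:Bu} and \eqref{eq:kernel}, the variable $\tr(B'\Pi)$ has mean
$$
\langle B'u,u\rangle=\langle Bu,u\rangle-\sigma\langle v,u\rangle\langle w,u\rangle=o(\Lambda),
$$
and its variance is at most $\|B'\|_{HS}^2/(n-1)=o(\Lambda^2)$. Therefore Lemma~\ref{lem:clt} with $s=1$ shows that
$|\tr(B\Pi)|/\Lambda$ converges in law to $|g|$. Apply Proposition~\ref{prop:perm}(b) with $\delta=(C_0\eps)^{1/4}\to0$.
With conditional probability $1-o(1)$ it gives $Y=(1+o(1))\Lambda^{1/k}|\tr(B\Pi)|^{1-1/k}$.
Also, the mean square of $Y'-|\sigma w_J|$ is at most $\|B'\|_{HS}^2/n=o(\Lambda^2)$. We conclude that, conditionally on $A$,
\begin{equation}\label{eq:cond}
Y/\Lambda\to|g|^\alpha\quad\mbox{and}\quad Y'/\Lambda\to|g|\qquad\mbox{in law.}
\end{equation}

\smallskip
\emph{Step 3: the sharp constant.}
Let $f_n(x):=t^{-1}\Prob\{\Lambda\geq1/(xt)\}$ for $x>0$, and $f_n(x):=0$ for $x\leq0$. These functions are non-decreasing, and
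$f_n(x)\leq C|x|+o(1)$ by \eqref{eq:tails}. By Helly's theorem we may assume that $f_n\to f$ pointwise.

Let $(Z,\zeta)$ be either $(Y,|g|^\alpha)$ or $(Y',|g|)$, and fix $x>0$. By \eqref{eq:markov}, \eqref{eq:tails} and $\E\phi(M_1)\to0$,
\begin{align*}
\Prob\Big\{Z\geq\frac1{xt},\ \Lambda<\frac\kappa t\Big\}
&\leq\Prob\Big\{Z\geq\frac1{xt},\ L_0\leq\frac{2\kappa}t\Big\}+\Prob\Big\{3\Gamma\Lambda\geq\frac\kappa t\Big\}\\
&\leq Cx^2\kappa t+o(t).
\end{align*}
On the event $\{\Lambda\geq\kappa/t\}$, which has probability $O(t)$, we use \eqref{eq:good} and \eqref{eq:cond}. For every fixed $\beta>0$ we obtain
\begin{align*}
\E f_n\big(\min(x(\zeta-\beta),1/\kappa)\big)-o(1)&\leq\frac1t\,\Prob\Big\{Z\geq\frac1{xt}\Big\}\\
&\leq\E f_n\big(x(\zeta+\beta)\big)+Cx^2\kappa+o(1).
\end{align*}
Pass to the limit by dominated convergence, and then let $\beta,\kappa\to0$. If $f$ is almost surely continuous at $x\zeta$, this gives
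\begin{equation}\label{eq:mixture}
t^{-1}\,\Prob\{Z\geq1/(xt)\}\to\E f(x\zeta).
\end{equation}

Take first $Z=Y'$. The continuity condition holds because $f$ is monotone and $|g|$ has a density.
Each row of $B$ has norm distributed as $1/|\langle\nu,X_1\rangle|$, so Proposition~\ref{prop:iid}(d) and \eqref{eq:mixture} give
$\E f(x|g|)=\sqrt{2/\pi}\,x=\E\,x|g|$. In other words,
$$
\int_0^\infty\big(f(y)-y\big)\,e^{-y^2/(2x^2)}\,dy=0\qquad\mbox{for all }x>0.
$$
By uniqueness of the Laplace transform in the variable $y^2$, we have $f(y)=y$ for almost all $y>0$, and by monotonicity for all $y>0$.
Now \eqref{eq:mixture} applies to $Z=Y$ and $x=1$, and gives $\Prob\{Y\geq1/t\}/t\to\E|g|^\alpha$.
This proves \eqref{eq:sharp}, for both norms, in the range $\sqrt\omega\leq t\leq t_0$.

\smallskip
\emph{Step 4: the lower bound.} We have $\E|g|^{1-1/k}\geq\E\min(1,|g|)>1/2$. So by \eqref{eq:sharp} with $\eps=1/4$,
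the first probability in \eqref{eq:main} is at least $t/4$ for $\sqrt\omega\leq t\leq t_0$, where $t_0\leq 1$ does not depend on $n,k$.
Choose $c\leq\min(c_0/2,t_0/4)$ so small that $2e^{-cn}\leq1$ forces $n\geq2$ and $\sqrt\omega\leq t_0$.
Monotonicity in $t$ then covers the range $t_0\leq t\leq1$. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

The case $n=1$ is immediate. For $n\geq2$, replace $\Pi$ by an independent Haar orthogonal matrix $W$.
By \cite[Theorem~1.1]{Tikhomirov}, $\Prob\{\Lambda\geq x\}\leq C/x$ for all $x>0$.
The upper bound follows from \eqref{eq:markov} as before, now with $L_0=\Lambda$ and $\omega=0$.

For the lower bound, put $d:=\langle\nu,X_1\rangle$ and $w:=(1,-M_1^+X_1)$. Then $Gw=d\nu$, so by \eqref{eq:lowrank},
$$
B=d^{-1}w\nu^\top+B',\qquad B'\nu=0,\qquad\|B'\|_{HS}=\lambda(M_1)\sqrt n.
$$
The variable $d$ is standard normal and independent of $(M_1,w)$. Each coordinate of $M_1^+X_1$ is distributed as
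$g$ divided by an independent $\chi$-variable with two degrees of freedom. By Markov's inequality, with probability at least $3/4$
at least half of these coordinates exceed $c$ in absolute value, and then $|w|\geq c\sqrt n$.
Also, $\lambda(M_1)\leq\Lambda\leq K$ with probability at least $3/4$, for a universal $K$. Thus, for $\theta\in(0,1/K]$, the event
$$
\lambda(M_1)\leq K,\qquad\ell:=\frac{|w|}{|d|\sqrt n}\geq\frac1\theta
$$
has probability at least $c\theta$. On this event \eqref{eq:hyp1} holds with $L=2\ell$ and $\eps=K\theta$, and $\|B\|\geq L\sqrt n/2$.

Given such a $G$, the variable $\tr(BW)$ is the sum of two terms. One is $\ell\sqrt n$ times a coordinate of a uniform unit vector.
The other is $\tr(B'W)$, whose second moment is at most $K^2\leq(K\theta\ell)^2$. Hence there are universal $\delta,\theta_0>0$ such that,
for $\theta\leq\theta_0$, Proposition~\ref{prop:perm}(b) applies and its event has conditional probability at least $1/2$. On that event,
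$$
\|(BW)^k\|\geq\ell\sqrt n\,(\delta\ell)^{k-1}\geq(\delta/\theta)^k\sqrt n\qquad\mbox{for all }k\geq 1.
$$
It remains to take $\theta=\min(\delta,\theta_0)\,t$. \qed

\subsection{Proof of Theorem~\ref{thm:univ}}

By \eqref{eq:sharp} for $\xi$ and for $g$, the ratio is close to $1$ when $t\leq t_0$ and $t_0$ is small.
On $[t_0,1]$ both probabilities are monotone in $t$ and bounded away from zero.
So it suffices to show that $\|A^{-k}\|/\sqrt n$ has a limit law which does not depend on $\xi$ and has no atoms in $(0,\infty)$.

Let $M_s'$ be the analogue of $M_s$ for $A^\top$. Let the columns of $Q$ and $R$ be orthonormal bases of
$\ker M_s^\top$ and $\ker M_s'^\top$, and put $B_s:=RR^\top BQQ^\top$.
Call a quantity \emph{negligible} if it tends to zero in probability as $n\to\infty$ and then $s\to\infty$.
By \eqref{eq:lowrank} and Proposition~\ref{prop:iid}(b), $\|B-B_s\|_{HS}/\sqrt n$ is negligible.

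\smallskip
\emph{Step 1: the singular values of $B$.} We follow the sampling method of Tao and Vu \cite{TV}.
Let $\Sigma(F)\in\ell_2$ be the sequence of singular values of a matrix $F$, padded with zeros. Recall that $|\Sigma(F)-\Sigma(F')|\leq\|F-F'\|_{HS}$.
Let $S$ be $\sqrt{n/m}$ times the restriction to an independent uniform set of $m$ coordinates. Then
$$
\E_S\|S(B-B_s)\|_{HS}^2=\|B-B_s\|_{HS}^2,\qquad\E_S\|(SR)^\top SR-I\|_{HS}^2\leq\psi(M_s')/m.
$$
By the second relation, $S$ is nearly isometric on the range of $B_s$ when $m$ is large in terms of $s$.
Since $\Lambda$ is bounded in probability, $|\Sigma(SB)-\Sigma(B)|/\sqrt n\to0$ in probability as $n\to\infty$ and then $m\to\infty$.

The rows of $B$ are exchangeable. The first $m$ of them form the matrix $Z^{-1}Q_m^\top$, where $Q_m$ is $Q$ for $s=m$
and $Z:=Q_m^\top(X_1,\dots,X_m)$. By Proposition~\ref{prop:iid}(c), $Z$ converges in law to an $m\times m$ standard Gaussian matrix $G_m$.
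So $\Sigma(SB)/\sqrt n$ converges in law to $\Sigma(G_m^{-1})/\sqrt m$.
It follows that the laws of $\Sigma(B)/\sqrt n$ form a Cauchy sequence in the Prokhorov metric on $\ell_2$,
and that their limit $\mu$ does not depend on $\xi$.

\smallskip
\emph{Step 2: replacing $B$ by $B_s$.} Fix $K\geq1$ and $\beta\in(0,1)$, and suppose that $\Lambda\leq K$ and $\|B-B_s\|_{HS}\leq\beta\sqrt n$.
By \eqref{eq:Bu}, \eqref{eq:kernel} and Proposition~\ref{prop:iid}(b), both $F=B$ and $F=B_s$ satisfy
$|Fu|+|F^\top u|=o(n^{1/4})$ and $\langle Fu,u\rangle=o(1)$ in probability. Thus, outside an event of probability $o(1)$, the matrices
$$
B(z):=B_s+z(B-B_s)/\beta,\qquad z\in[0,1],
$$
satisfy \eqref{eq:hyp1} and \eqref{eq:hyp2} with $L=K+1$ and $\eps=1$.
Apply Proposition~\ref{prop:perm}(a) at $z=0,1/k,\dots,1$ and interpolate. The coefficients of the polynomial $z\mapsto(B(z)\Pi)^k/\sqrt n$
are then bounded in probability, with bounds depending only on $K$ and $k$. As $B=B(\beta)$ and $B_s=B(0)$,
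the quantity $\|(B\Pi)^k-(B_s\Pi)^k\|/\sqrt n$ is negligible.

\smallskip
\emph{Step 3: the limit.} Let $\Xi$ be an infinite array of independent centered Gaussian variables of variance at most one,
and identify sequences with diagonal matrices. For finitely supported sequences $\sigma^1,\dots,\sigma^k$,
\begin{equation}\label{eq:wick}
\E\|\sigma^1\Xi\sigma^2\cdots\Xi\sigma^k\|_{HS}^2\leq C_k\,|\sigma^1|^2\cdots|\sigma^k|^2.
\end{equation}
Indeed, the left side is a sum over two index paths of length $k$ with common endpoints. Each pairing in Wick's formula splits the $2k$ indices into
classes of size at least two, and the sum over one class is at most the product of the corresponding $\ell_2$-norms.
Hence $H(\sigma,\Xi):=(\sigma\Xi)^{k-1}\sigma$ extends to a map from $\ell_2$ to square integrable random Hilbert--Schmidt operators,
which is Lipschitz on bounded sets.

From now on $\Xi$ is standard and independent of $A$. With $F:=R^\top BQ/\sqrt n$,
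$$
\|(B_s\Pi)^k\|/\sqrt n=\big\|\big(F\sqrt n\,Q^\top\Pi R\big)^{k-1}F\big\|.
$$
By \eqref{eq:kernel}, Lemma~\ref{lem:clt} and the orthogonal invariance of Gaussian matrices, the law of this variable is asymptotically that of
$\|H(\Sigma(B_s)/\sqrt n,\Xi)\|$. Together with Steps 1 and 2, this shows that $\|A^{-k}\|/\sqrt n$ converges in law to
$\|H(\sigma,\Xi)\|$, where $\sigma$ has law $\mu$ and is independent of $\Xi$.

\smallskip
\emph{Step 4: there are no atoms.} For $k=1$ this follows from Edelman's formula
$\Prob\{\sqrt n\,s_{\min}(G)\leq t\}\to1-e^{-t-t^2/2}$ \cite{Edelman}. Let $k\geq2$, and fix $\sigma\in\ell_2$ and $x>0$.
Let $\rho$ be the Hilbert--Schmidt norm of the upper left $r\times r$ block of $\Xi$. It has a density and is independent of the remaining data,
namely the direction of the block and the entries outside it. Given these data, $H(\sigma,\Xi)$ is a polynomial in $\rho$ of degree at most $k-1$,
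as this property passes to $L_2$-limits. The equation $\|H\|=x$ has at most countably many isolated solutions, so almost surely $\rho$ is not one of them.

Let $\Xi_z$ be $\Xi$ with the block multiplied by $z$, and write $H(\sigma,\Xi_z)=\sum_{j=0}^{k-1}z^jH_j$.
If $\sigma$ is truncated after $r$ terms, only the last term remains. So \eqref{eq:wick} and interpolation on $[0,1]$ show that
$H_0,\dots,H_{k-2}\to0$ in probability as $r\to\infty$. If $\|H(\sigma,\Xi)\|=x$ and $\sum_{j\leq k-2}\|H_j\|<x/2$, then for $z\neq1$ close to $1$,
$$
\|H(\sigma,\Xi_z)-z^{k-1}H(\sigma,\Xi)\|\leq\sum_{j\leq k-2}|z^j-z^{k-1}|\,\|H_j\|<|z^{k-1}-1|\,x,
$$
which makes $\rho$ an isolated solution. Letting $r\to\infty$, we get $\Prob\{\|H(\sigma,\Xi)\|=x\}=0$. \qed

\subsection{Proof of Proposition~\ref{prop:perm}}

All constants in this proof are universal. Define numbers $D_j$ and matrices $N_j$ by
$$
\det(I-zT)=\sum_{j\geq0}(-z)^jD_j,\qquad T\adj(I-zT)=\sum_{j\geq1}(-z)^{j-1}N_j.
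$$
The quotient of the second polynomial by the first is $\sum_{k\geq1}z^{k-1}T^k$, so
\begin{equation}\label{eq:rec}
T^k=\sum_{j=1}^{k-1}(-1)^{j-1}D_jT^{k-j}+(-1)^{k-1}N_k,\qquad D_1=\tr T.
\end{equation}

On the exterior algebra of $\R^n$, let $a_x^*$ be exterior multiplication by $x$, let $a_x$ be its adjoint, and put $a_p:=a_{e_p}$.
We use the standard relations $\|a_x\|\leq|x|$, $a_xa_y=-a_ya_x$, $a_ya_x^*+a_x^*a_y=\langle x,y\rangle I$ and
$(\wedge^jT)a_x^*=a_{Tx}^*\wedge^{j-1}T$, as well as $\sum_pa_p^*a_p=jI$ on $\wedge^j\R^n$.

We have $D_j=\tr\wedge^jT$. Apply this to $T(I+xy^\top)$, using $\wedge^j(I+xy^\top)=I+a_x^*a_y$ and the formula for the determinant of a rank one
perturbation. This gives $\langle N_jx,y\rangle=\tr\big(a_y(\wedge^jT)a_x^*\big)$. Consequently,
\begin{equation}\label{eq:coef}
D_j=\tr\big((\wedge^jB)(\wedge^j\Pi)\big),\qquad(N_j\Pi^\top)_{pq}=\tr\big(a_p(\wedge^jB)a_q^*\,(\wedge^{j-1}\Pi)\big).
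\end{equation}

The space $\wedge^i\R^n$ is the orthogonal sum of $\wedge^iu^\perp$ and $a_u^*(\wedge^{i-1}u^\perp)$. Both are absolutely irreducible
representations of the symmetric group, or zero \cite[Proposition~3.12]{FH}. By Schur's orthogonality relations, every operator $F$ on $\wedge^i\R^n$ satisfies
\begin{equation}\label{eq:schur}
\E\big(\tr(F\wedge^i\Pi)\big)^2\leq2\binom{n-1}i^{-1}\|F\|_{HS}^2+2\binom{n-1}{i-1}^{-1}\|a_uFa_u^*\|_{HS}^2,
\end{equation}
where a term with a vanishing binomial coefficient is omitted. For $0\leq i\leq n-1$ we have
$i!\binom{n-1}i\geq((n-1)!)^{i/(n-1)}\geq(n/6)^i$.

Put $E_j:=\|\wedge^jB\|_{HS}$ and $E_j':=\|a_u(\wedge^jB)a_u^*\|_{HS}$.
For $F$ acting on $\wedge^i\R^n$ we have $\sum_{p,q}\|a_pFa_q^*\|_{HS}^2=i^2\|F\|_{HS}^2$. Hence \eqref{eq:coef} and \eqref{eq:schur} give
\begin{equation}\label{eq:second}
\E D_j^2+n^{-1}\E\|N_j\|_{HS}^2\leq C^j\,j!\,n^{-j}\big(E_j^2+n(E_j')^2\big),\qquad j\geq1.
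\end{equation}
Now $E_j^2$ is the $j$-th elementary symmetric function of the numbers $s_i(B)^2$. Separating the smallest index in each product and using \eqref{eq:hyp1}, we get
$$
E_j^2\leq\frac{(L^2n)^j\,\eps^{2j-2}}{(j-1)!},\qquad j\geq1.
$$
Further,
$$
a_u(\wedge^jB)a_u^*=\langle Bu,u\rangle\wedge^{j-1}B-a_{Bu}^*(\wedge^{j-2}B)\,a_{B^\top u},
$$
so \eqref{eq:hyp2} yields $E_j'\leq\eps LE_{j-1}+\eps^2L^2\sqrt n\,E_{j-2}$, where $E_0=1$ and $E_{-1}=0$.
The right side of \eqref{eq:second} is therefore at most $C^jL^{2j}\eps^{2j-2}$.
In the Haar case, $\wedge^i\R^n$ is itself absolutely irreducible, and the left side of \eqref{eq:schur} equals $\binom ni^{-1}\|F\|_{HS}^2$.
Then $E_j'$ does not appear, and the same bound holds without \eqref{eq:hyp2}.

Take a large constant $C_1$, and put $b:=C_1\eps L$ and
$$
\Theta:=2C_1+2\sum_{j\geq1}\frac{|D_j|+n^{-1/2}\|N_j\|_{HS}}{L\,b^{j-1}}.
$$
By the triangle inequality in $L_2$, $\E\Theta^2\leq C_0$ for some $C_0\geq6C_1$. By construction,
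\begin{equation}\label{eq:coefbound}
|D_j|+n^{-1/2}\|N_j\|_{HS}\leq\tfrac12\Theta L\,b^{j-1}\leq(\Theta L/2)^j,\qquad j\geq1.
\end{equation}
Induction in \eqref{eq:rec} gives $\|T^k\|_{HS}\leq2^{k-1}(\Theta L/2)^k\sqrt n$, which proves (a).

For (b), put $x_k:=\|T^k\|_*$, $\tau:=|\tr T|$ and $q:=2b/\tau\leq2C_1\eps/\delta\leq1/2$.
Let $k\geq2$, and assume the claim for smaller exponents. Then $x_{k-j}\leq(2/\tau)^{j-1}x_{k-1}$ for $1\leq j<k$, and
$L\sqrt n\leq2x_1\leq2(2/\tau)^{k-2}x_{k-1}$. By \eqref{eq:rec} and \eqref{eq:coefbound},
$$
\Big|\frac{x_k}{x_{k-1}}-\tau\Big|\leq\Theta\Big(L\sum_{j\geq2}q^{j-1}+2bq^{k-2}\Big)\leq\frac{6C_1\eps L}{\delta^2}\leq\delta^2L\leq\delta\tau.
$$
This completes the induction. \qed

\subsection{Proof of Proposition~\ref{prop:iid}}

We may assume that $n$ is large. We use three known results: there are $\delta,\rho,c,C>0$, depending only on the law of $\xi$,
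such that each of the following holds with probability at least $1-Ce^{-cn}$.
\begin{itemize}
\item[(F1)] $A$ is invertible \cite[Theorem~B]{RT}.
\item[(F2)] $|Ax|\geq c\sqrt n$ for every unit vector $x$ within distance $\rho$ of a unit vector with at most $\delta n$ non-zero coordinates \cite[Lemma~5.3]{Livshyts}.
\item[(F3)] $\dist(\theta\nu,\Z^n)\geq c\min(\theta,\sqrt n)$ for all $0<\theta\leq e^{cn}$. This is the bound on the least common denominator of the random normal in \cite[Section~5]{RT}.
\end{itemize}

Let $X$ denote a vector of independent copies of $\xi$, and let $\Phi(\theta):=\E_Xe^{i\theta\langle\nu,X\rangle}$.
If $\bar\xi$ is the difference of two independent copies of $\xi$, then
$$
|\Phi(\theta)|^2=\prod_j\E\cos(\theta\nu_j\bar\xi)\leq\exp\big(-8\,\E\dist(\theta\bar\xi\nu/2\pi,\Z^n)^2\big).
$$
Restrict the expectation to an event of the form $c\leq|\bar\xi|\leq C$. On (F3) we get, for some $c_1>0$,
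\begin{equation}\label{eq:char}
|\Phi(\theta)|\leq\exp\big(-c_1\min(\theta^2,n)\big),\qquad|\theta|\leq e^{c_1n}.
\end{equation}
Choose $c_0$ smaller than $c_1$ and than the exponent in the probabilities of (F1)--(F3). By Esseen's inequality, on (F3),
\begin{equation}\label{eq:sb}
\Prob_X\{|\langle\nu,X\rangle|\leq t\}\leq C(t+\omega),\qquad t\geq0.
\end{equation}

We also need the following standard bound: for a fixed symmetric matrix $K$ with $0\preceq K\preceq I$,
\begin{equation}\label{eq:quad}
\Prob\{\langle KX,X\rangle\leq c\tr K\}\leq Ce^{-c\tr K}.
\end{equation}
To prove it, choose $b$ so that $\xi$ conditioned on $|\xi|\leq b$ has positive variance, and let $J$ be the set of indices of the coordinates of $X$ lying in $[-b,b]$.
By Chernoff's inequality, $\sum_{i\in J}K_{ii}\geq c\tr K$ outside an event of probability $e^{-c\tr K}$.
Given such a $J$ and the other coordinates, $|K^{1/2}X|$ is a convex $1$-Lipschitz function of independent bounded variables, with second moment at least $c\tr K$.
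By Talagrand's inequality \cite{Talagrand} it deviates from its median by more than $y$ with probability at most $4e^{-cy^2}$, and \eqref{eq:quad} follows.

\smallskip
\emph{Part (a) and the bound on $\lambda$.} We adapt the invertibility via distance argument of \cite{RV}. Assume (F1) and (F2). Then
$|x|\leq C(|x_{J^c}|+|Ax|/\sqrt n)$ for all $x\in\R^n$ and all sets $J$ of at most $\delta n$ indices.
Let $M$ be $A$ or $M_s$. Apply this inequality to the columns of $M^+$, padded with zeros, with $J$ indexing the $\lfloor\delta n\rfloor$ longest rows.
Since $\|MM^+\|_{HS}\leq\sqrt n$, we get $\|M^+\|_{HS}\leq C(\|M^+_{J^c}\|_{HS}+1)$.
The length of a row of $M^+$ is the reciprocal of the distance from the corresponding column of $M$ to the span of the others. Hence
\begin{equation}\label{eq:many}
\begin{gathered}
\mbox{if $\lambda(M)\geq C/\sqrt n$, then at least $\delta n$ columns of $M$ lie}\\
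\mbox{within distance $C/\lambda(M)$ of the span of the other columns.}
\end{gathered}
\end{equation}

In (a), the contribution of $\{\Lambda=1\}$ is at most $\E h(M_1)/x$ by Markov's inequality.
If $\Lambda>1$ and $\Lambda\min_ih(A_{-i})\geq x$, then by \eqref{eq:many} there are at least $\delta n$ indices $i$ for which
$X_i$ is within distance $Ch(A_{-i})/x$ of the span of the other columns. By \eqref{eq:sb}, a given $i$ has this property with probability at most
$C\,\E h(M_1)/x+C\omega$. Markov's inequality for the number of such indices proves (a).
In the same way, \eqref{eq:many} and \eqref{eq:quad}, applied to projections of rank greater than $s$, give
$\Prob\{\lambda(M_s)>\eps\}\leq Ce^{-cs}+o(1)$ for $s\geq C/\eps^2$.

\smallskip
\emph{The bound on $\phi$.} We expose the columns one at a time, as Letwin and Polavarapu do in \cite[Theorem~4.4]{LP}.
They assume a fourth moment; we can avoid it because a small loss in the exponent is harmless here.

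Let $P$ be an orthogonal projection of rank $d$, and let $x$ be a unit vector in its range. Given $\beta>0$, truncation gives $X=X'+X''$, where the coordinates of $X'$
are centered, bounded and of variance at most $1$, and those of $X''$ are centered and of variance at most $\beta$. We have
$\E|PX'|^2\leq d$, ${\rm Var}\,|PX'|^2\leq C_\beta d$ and $\E|PX''|^2\leq\beta d$. Thus $\Prob\{|PX|^2>1.05\,d\}\to0$ as $d\to\infty$, uniformly in $n$ and $P$.
Also $\E\langle x,X'\rangle^4\leq C_\beta$ and $\E\langle x,X''\rangle^2\leq\beta$, so the variables $\langle x,X\rangle^2$ are uniformly integrable.
With the convention $0/0=0$, these two facts imply
\begin{equation}\label{eq:drift}
\E\,\frac{\langle x,X\rangle^2}{|PX|^2}\geq\frac{0.9}d\qquad\mbox{for }d\geq C.
\end{equation}

Put $m:=n-\lceil n^{1/4}\rceil$. Deleting columns can only increase $\phi$, so it suffices to treat $M:=(X_1,\dots,X_m)$.
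Let $P_j$ be the projection onto $\{X_1,\dots,X_j\}^\perp$, let $r_j:=P_ju$, and let $\alpha_j$ be the expectation of $|r_j|^2$ times the indicator that
$X_1,\dots,X_j$ are linearly independent. Since
$$
|r_{j+1}|^2=|r_j|^2-\langle r_j,X_{j+1}\rangle^2/|P_jX_{j+1}|^2,
$$
relation \eqref{eq:drift} gives $\alpha_{j+1}\leq(1-0.9/(n-j))\alpha_j$ for $j<m$. Hence $\alpha_m\leq\alpha_{m-1}\leq Cn^{-0.675}$.

By \eqref{eq:quad}, outside an event of probability $Cn\exp(-cn^{1/4})$, every column of $M$ has squared distance at least $cn^{1/4}$ from the span of the others.
In that case take $y:=M^+u$, so that $u-My=r_m$ and $y_m=\langle r_{m-1},X_m\rangle/|P_{m-1}X_m|^2$.
The contribution of $y_m^2$ to $\E\phi(M)$ is at most $Cn^{-1/2}\alpha_{m-1}$, and by symmetry the same is true of every $y_i^2$.
On the exceptional event take $y:=0$. Altogether,
$$
\E\phi(M)\leq C\sqrt n\,\alpha_{m-1}+Cn^{3/2}\exp(-cn^{1/4})\to0.
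$$

\smallskip
\emph{The bound on $\psi$.} Let $N:=M_s^\top$, with columns $Y_1,\dots,Y_n$ and rows $R_1,\dots,R_{n-s}$.
Write $N_i$ for $N$ without its $i$-th column and $N^{(j)}$ for $N$ without its $j$-th row. For $1\leq q\leq n^{1/3}$, put $\eta:=q^3/n$ and
\begin{gather*}
K:=\eta(NN^\top+\eta)^{-1},\qquad K_i:=\eta(N_iN_i^\top+\eta)^{-1},\\
K^{(j)}:=\eta\big((N^{(j)})^\top N^{(j)}+\eta\big)^{-1}.
\end{gather*}
Then $K\preceq K_i\preceq I$. If $x\in\ker N$ is a unit vector, then $x_iY_i=-N_ix'$ with $|x'|\leq1$. Since $N_i^\top K_iN_i\preceq\eta I$ and $p_i$ is the maximum of $x_i^2$ over such $x$,
\begin{equation}\label{eq:pi}
p_i\,\langle K_iY_i,Y_i\rangle\leq\eta.
\end{equation}
The Schur complement formula gives $K_{jj}=\eta/(\eta+\langle K^{(j)}R_j,R_j\rangle)$, and interlacing gives $\tr K^{(j)}\leq\tr K+s+1$.
Let $U_q$ be the average over $j$ of $\langle K^{(j)}R_j,R_j\rangle/\tr K^{(j)}$, so that $\E U_q=1$. If $U_q\leq q$, then by Jensen's inequality
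$$
\tr K\geq\frac{(n-s)\eta}{\eta+q(\tr K+s+1)}\geq\frac{q^2}{2(\tr K+s+2)},
$$
and hence $\tr K_i\geq\tr K\geq q/2$ once $q$ is large in terms of $s$. As $Y_i$ is independent of $K_i$, relations \eqref{eq:quad} and \eqref{eq:pi} yield
$$
\Prob\{U_q\leq q,\ np_i>Cq^2\}\leq Ce^{-cq}.
$$
Fix a large $q_0$. With probability at least $1-2/q_0$, we have $U_q\leq q$ for all powers of two $q\in[q_0,n^{1/3}]$.
By the last display and $p_i\leq1$, the integral of $(np_i)^2$ over this event is at most $Cq_0^4$.
The same bound then holds for $\psi(M_s)=n^{-1}\sum_i(np_i)^2$, which is therefore bounded in probability. This completes (b).

\smallskip
\emph{Part (c).} Unit vectors $x\in\ker M_s^\top$ satisfy $\|x\|_\infty^4\leq\psi(M_s)/n$, so the first claim follows from Lindeberg's theorem and the Cram\'er--Wold device.

For the second claim we use the projection argument of \cite{TV}; see \cite{NV} for the subgaussian case. Let $Y_1,\dots,Y_n\in\R^{n-1}$ be the rows of $M_1$,
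so that $\sum_i\nu_iY_i=0$. Fix $m\geq2$, and let $Q$ have $m-1$ orthonormal columns, determined by and orthogonal to $Y_{m+1},\dots,Y_n$.
By the first claim in dimension $n-1$, the $(m-1)\times m$ matrix $Q^\top(Y_1,\dots,Y_m)$ converges in law to a standard Gaussian one.
It annihilates $x:=\sqrt n(\nu_1,\dots,\nu_m)$. Thus $x=|x|v$, where $v$ converges in law, up to sign, to a uniform unit vector in $\R^m$.

When $M_1$ has full rank, the numbers $|\nu_i|$ are exchangeable. Condition on their unordered collection, and let $h$ be $1$-Lipschitz with $|h|\leq1$.
The mean square of $|x|^2/m-1$ is at most $\psi(M_1)/m$, and that of
$$
\frac1m\sum_{i\leq m}h(|x_i|)-\frac1n\sum_{i\leq n}h(\sqrt n|\nu_i|)
$$
is at most $1/m$. The first of these averages is within $\big||x|/\sqrt m-1\big|$ of $m^{-1}\sum_{i\leq m}h(\sqrt m|v_i|)$.
Letting $n\to\infty$ and then $m\to\infty$, we find that the second average tends to $\E h(|g|)$ in probability.

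\smallskip
\emph{Part (d).} Condition on $\nu$ satisfying (F3) and $\|\nu\|_\infty\leq n^{-1/8}$. By Lindeberg's theorem, $\Phi(\theta)\to e^{-\theta^2/2}$ for each $\theta$,
uniformly over such $\nu$. Let $h$ be a continuous integrable function whose Fourier transform $\widehat h$ has compact support. Then
$$
\frac1t\,\E_Xh\big(\langle\nu,X\rangle/t\big)=\frac1{2\pi}\int\widehat h(t\theta)\,\Phi(\theta)\,d\theta\ \to\ \frac1{\sqrt{2\pi}}\int h.
$$
Indeed, by \eqref{eq:char}, dominated convergence applies on $|\theta|\leq\sqrt n$, and the remaining part of the integral is $O(e^{-c_1n}/t)=o(1)$.
The indicator of $[-1,1]$ lies between two such functions whose integrals are arbitrarily close to $2$ (see \cite{Vaaler}).
This proves (d) conditionally on $\nu$. By \eqref{eq:sb} and part (b), the other realizations of $\nu$ contribute $o(t)+C\omega=o(t)$. \qed

\subsection{Further remarks}

Since Theorem~\ref{thm:main} is uniform in $k$, it also describes the smallest modulus $\varrho$ of an eigenvalue of $A$.
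By Gelfand's formula, $(\sqrt n\,s_{\min}(A^k))^{1/k}\to\varrho$ as $k\to\infty$. So every limit point of the first probability in \eqref{eq:main}
lies between $\Prob\{\varrho<t\}$ and $\Prob\{\varrho\leq t\}$. It follows that
$$
c\,t\leq\Prob\{\varrho\leq t\}\leq C\,t,\qquad2e^{-cn}\leq t\leq1,
$$
and that $\Prob\{\varrho\leq t\}=(\sqrt{2/\pi}+o(1))\,t$ as $t\to0$ within this range.

An exponential cutoff cannot be avoided when $\xi$ has an atom, because two columns of $A$ then coincide with probability at least $e^{-Cn}$.
Theorem~\ref{thm:univ} is proved for fixed $k$ only, and we do not know whether its convergence is uniform in $k$.

\end{document}
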